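\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\EEE}{\mathbf E}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\PE}{\mathcal P_0(\mathbf E)}
\newcommand{\ME}{\mathcal M_\infty(\mathbf E)}

\title{A short proof of the composition theorem\\ for kernels controlled by multiple norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to give short proofs of the two main results of Nagel, Ricci, Stein and Wainger \cite{NRSW} on singular kernels controlled by several norms. Let $G$ be a homogeneous nilpotent Lie group, and let $\PE$ be the class of kernels attached to a doubly monotone matrix $\EEE$. (The definitions are recalled in Section \ref{Classes}.) The results are these.
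\begin{enumerate}[(A)]
\item For $\KK\in\PE$, the operator $T_\KK\varphi=\varphi*\KK$ is bounded on $L^p(G)$, $1<p<\infty$.
\item The class $\PE$ is closed under convolution on $G$.
\end{enumerate}
Our chief concern is (B). We deduce it from a single integration by parts formula for the Euclidean Fourier transform of a group convolution. The argument starts from the definition of the kernels, and uses no result of \cite{NRSW}, no theory of flag kernels, and no symbolic calculus. A separate final section reduces (A) to two classical inequalities on the real line.

\subsection{Background}

Statements (A) and (B) are contained in Theorems 8.9 and 9.2 of \cite{NRSW}, in the numbering of the arXiv version. There (A) is obtained from the $L^p$ theorem for flag kernels \cite{Flag}; see also \cite{G13}. For (B), each kernel is split into dyadic sums indexed by marked partitions. For each pair of partitions, the pairs of scales are sorted into regions, and each region receives its own matrix and its own decomposition of $\R^N$. The convolutions are then summed by means of a notion of weak cancellation. None of these constructions is needed below.

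The closest work in spirit is the calculus of Melin \cite{Me} and G{\l}owacki \cite{G07,G10}, which also studies group convolution through the Euclidean Fourier transform and treats the layers of the group inductively. As formulated in \cite{G10}, it concerns weights which are attached to the eigenspaces of the dilations and are bounded by the homogeneous norm. The weights that occur here need have neither property. That calculus may well extend to them, but the direct argument lets us do without it. The case of one norm is also treated by Cor\'e and Geller \cite{CG}, and multi-parameter calculi on manifolds are developed by Street \cite{St} and Mohsen \cite{Mo}.

Several of our tools are borrowed. The decomposition of frequency space by the sizes of all the dual norms at once is that of Hejna, Nagel and Ricci \cite{HNR}, who use it for Euclidean convolution. The device of working with dyadic pieces that are derivatives of pieces of the same kind, so that a small gain can be iterated, is familiar from Street's elementary operators \cite{St}. Proposition \ref{Fourier} is Theorems 4.1 and 4.2 of \cite{NRSW}, and our proof keeps their idea of integrating by parts in the dominant variables. In Section \ref{Lp}, the exchange of coordinate derivatives for invariant vector fields follows \cite{Flag}, and the use of iterated one-dimensional maximal functions follows \cite{Ch,Flag}. What we contribute is the argument of Lemmas \ref{Three} and \ref{Decay}, and the factorization in Lemma \ref{Factor}.

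\subsection{A motivating example}

Take the Heisenberg group $\R^3$, with product $xy=(x_1+y_1,\,x_2+y_2,\,x_3+y_3+x_1y_2)$. If $F(x,y)=f(x)g(y)$, then $\widehat{f*g}(\xi)$ is the integral $I(F)=\iint F(x,y)e^{-i\langle\xi,xy\rangle}dx\,dy$, and
\[
I(\partial_{x_3}F)=I(\partial_{y_3}F)=i\xi_3I(F),\qquad
I(\partial_{x_1}F)=i\xi_1I(F)+i\xi_3I(y_2F).
\]
Suppose that $f$ and $g$ are dyadic pieces of two kernels. In the $k$-th direction there are three frequency scales, belonging to $f$, $g$ and $\xi$. Call the least of them $\mu_k$. The first identity lets us charge a central derivative to whichever of the three is cheapest, so it costs $\mu_3^2$. Monotonicity of $\EEE$ will give $\mu_3\lesssim\mu_2\lesssim\mu_1$. The noncommutative term $\xi_3I(y_2F)$ then costs at most $\mu_3^2\mu_2^{-1}\lesssim\mu_1$, so a derivative in the first direction can also be charged to the cheapest of the three. This forces $I(F)$ to be very small unless the three scales agree in every direction. Section \ref{Composition} makes this reasoning precise on an arbitrary homogeneous group.

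\subsection{Plan of the paper}

Section \ref{Classes} contains the definitions. Section \ref{Dyadic} introduces the dyadic pieces, and Section \ref{Duality} characterizes $\PE$ by the Fourier transform; the group law plays no part in either. We prove (B) in Section \ref{Composition} and (A) in Section \ref{Lp}. These last two sections are independent of each other.

\section{The classes $\PE$ and $\ME$}\label{Classes}

\subsection{Notation}

As in \cite{NRSW}, the group $G$ is $\R^N$ with automorphic dilations $x\mapsto(r^{d_1}x_1,\dots,r^{d_N}x_N)$, where $1\le d_1\le\dots\le d_N$, and with product
\begin{equation}\label{law}
(xy)_l=x_l+y_l+P_l(x,y).
\end{equation}
The polynomial $P_l$ is homogeneous of degree $d_l$, vanishes when $x=0$ or $y=0$, and involves only the $x_k,y_k$ with $k<l$. Lebesgue measure is a Haar measure, and convolution is determined by $\int(f*g)\varphi=\iint f(x)g(y)\varphi(xy)\,dx\,dy$. We write $\widehat f(\xi)=\int f(x)e^{-i\langle\xi,x\rangle}dx$.

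For $u\in(0,\infty)^N$ and a multi-index $\alpha$, put
\[
u\cdot x=(u_1^{d_1}x_1,\dots,u_N^{d_N}x_N),\qquad u^{d}=\prod_ku_k^{d_k},\qquad u^{d\alpha}=\prod_ku_k^{d_k\alpha_k}.
\]
Let $\D=\{1,2,4,\dots\}$. Fix $\chi\in C_0^\infty(\R)$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Implied constants may depend on $G$, $\EEE$, the orders $\alpha,\gamma,M$, and the constants in the hypotheses. They never depend on points, frequencies or scales.

\subsection{Norms and admissible scales}

Divide $\{1,\dots,N\}$ into consecutive intervals $C_1,\dots,C_n$, called \emph{blocks}, and let $\EEE$ be an $n\times n$ matrix with positive entries. It is convenient to index by coordinates: for $k\in C_a$ and $l\in C_b$, we write $e(k,l)$ for the $(a,b)$ entry of $\EEE$. From now on $j,k,l$ run from $1$ to $N$. We always assume the \emph{basic hypothesis}
\begin{equation}\label{basic}
e(j,j)=1,\qquad e(l,j)\le e(l,k)e(k,j).
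\end{equation}
The matrix is \emph{doubly monotone} if its rows are nondecreasing and its columns are nonincreasing. In that case
\begin{equation}\label{mono}
e(l,j)\le e(k,j)\qquad\text{for }k\le l.
\end{equation}
Define
\[
N_j(x)=\max_k|x_k|^{e(j,k)/d_k},\qquad
w_j(\xi)=\max\Big\{1,\ \max_k|\xi_k|^{1/(d_ke(k,j))}\Big\}.
\]
These depend only on the block containing $j$, and are comparable to the functions $N_j$ and $1+\widehat N_j$ of \cite{NRSW}. By definition,
\begin{equation}\label{dominant}
|\xi_k|\le w_j(\xi)^{d_ke(k,j)}\ \text{ for all $k$, with equality for some $k$ if $w_j(\xi)>1$.}
\end{equation}
Hence $|\xi_l|^{1/(d_le(l,k))}\le w_j(\xi)^{e(l,j)/e(l,k)}$ for every $l$, and \eqref{basic} gives
\begin{equation}\label{wcone}
w_k(\xi)\le w_j(\xi)^{e(k,j)}.
\end{equation}
Let $c_0=2^{1+\max e(k,j)}$. We call $u\in[1,\infty)^N$ \emph{admissible} if
\begin{equation}\label{adm}
u_k\le c_0\,u_j^{e(k,j)}\qquad\text{for all }j,k.
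\end{equation}
Thus $w(\xi)=(w_1(\xi),\dots,w_N(\xi))$ is admissible. A coordinatewise minimum of admissible vectors is admissible. If $\EEE$ is doubly monotone, then $e(l,k)\le1$ for $k\le l$, so every admissible $u$ satisfies
\begin{equation}\label{decr}
u_l\le c_0u_k\qquad\text{for }k\le l.
\end{equation}

\subsection{Kernels and multipliers}

Let $B$ be a union of blocks, and write $x=(x',x'')$ with $x'=(x_k)_{k\in B}$. Given a distribution $\KK$, a test function $\psi(x'')$, and positive numbers $R=(R_k)_{k\notin B}$ constant on each block, we form the distribution
\[
\KK_{\psi,R}(x')=\int\KK(x',x'')\,\psi(R\cdot x'')\,dx''.
\]
The following restates Definitions 2.2 and 2.5 of \cite{NRSW}.

\begin{definition}\quad
\begin{enumerate}[\rm(a)]
\item $\KK\in\PE$ if for every $B$ the distribution $\KK_{\psi,R}$ is smooth away from $x'=0$ and, for all $\gamma$ and $M$,
\begin{equation}\label{kernel}
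|\partial^\gamma\KK_{\psi,R}(x')|\lesssim(1+|x'|)^{-M}\prod_{j\in B}N_j(x',0)^{-d_j(1+\gamma_j)},
\end{equation}
uniformly in $R$ and for $\psi$ in any bounded subset of $C_0^\infty$.
\item $m\in\ME$ if $m\in C^\infty(\R^N)$ and $|\partial^\alpha m(\xi)|\lesssim w(\xi)^{-d\alpha}$ for all $\alpha$.
\end{enumerate}
\end{definition}

For $B=\{1,\dots,N\}$, \eqref{kernel} is the differential inequality for $\KK$ itself. The other cases are the cancellation conditions; for $B=\emptyset$ the condition is that the numbers $\KK_{\psi,R}$ are bounded.

Every $\KK\in\PE$ lies in $\mathcal E'+\Sch$, that is, it is a compactly supported distribution plus a Schwartz function. Since the group law is polynomial, $\mathcal E'+\Sch$ is an associative algebra under convolution. Convolution on either side with one of its elements is continuous on $\Sch$, and by duality weakly continuous on $\Sch'$.

\section{Dyadic decomposition of multipliers}\label{Dyadic}

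In this section we cut a multiplier into pieces on which every $w_j$ is nearly constant.

\subsection{Normalized functions}

For $u\in\D^N$ let
\[
\Omega_u=\{\xi:\ u_j/2\le w_j(\xi)\le2u_j\ \text{for all }j\},\qquad
\Gamma=\{u\in\D^N:\Omega_u\ne\emptyset\}.
\]
By \eqref{wcone}, every $u\in\Gamma$ is admissible.

\begin{definition}
A function $f\in\Sch(\R^N)$ is {\rm normalized at scale} $u\in\Gamma$ if $\widehat f$ is supported in $\Omega_u$ and $|\partial^\alpha\widehat f\,|\le C_\alpha u^{-d\alpha}$ for all $\alpha$.
\end{definition}

As usual, the term expresses uniformity. Whenever we make new normalized functions from given ones, the new constants $C_\alpha$ depend only on the old ones and on the fixed data. Since $|\xi_k|\le(2u_k)^{d_k}$ on $\Omega_u$, the functions $\eta\mapsto\widehat f(u\cdot\eta)$ form a bounded subset of $C_0^\infty$. Therefore
\begin{equation}\label{size}
|\partial^\gamma f(x)|\lesssim u^{d}\,u^{d\gamma}\,(1+|u\cdot x|)^{-M}\qquad\text{for all }\gamma,M.
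\end{equation}

\begin{lemma}\label{Rules}
Let $f$ be normalized at scale $u$.
\begin{enumerate}[\rm(a)]
\item $u_k^{-d_k}\partial_kf$ and $u_k^{d_k}x_kf$ are normalized at scale $u$.
\item Suppose $\EEE$ is doubly monotone. If $q$ is a fixed polynomial in $x_1,\dots,x_l$, homogeneous of degree $a$, then $u_l^a\,qf$ is normalized at scale $u$.
\item If $u_j>2$, then $f=\sum_ku_j^{-d_ke(k,j)}\partial_kf_k$ with each $f_k$ normalized at scale $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate on the Fourier transform side, and (b) follows from (a) and \eqref{decr}. For (c), put $\eta_k=u_j^{-d_ke(k,j)}\xi_k$. By \eqref{dominant}, $|\eta|\approx1$ on $\Omega_u$. The identity holds with $\widehat{f_k}=-i\eta_k|\eta|^{-2}\widehat f$. Each derivative in $\xi_l$ falling on $\eta_k|\eta|^{-2}$ produces a factor $u_j^{-d_le(l,j)}$, and this is $O(u_l^{-d_l})$ by \eqref{adm}.
\end{proof}

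\subsection{A partition of unity}

\begin{lemma}\label{Decomp}
If $\widehat\KK\in\ME$, then $\KK=\sum_{u\in\Gamma}f_u$ in $\Sch'$, with $f_u$ normalized at scale $u$.
\end{lemma}

\begin{proof}
For $s\in\D$ let $\chi_{j,s}(\xi)=\prod_k\chi\big(s^{-1}|\xi_k|^{1/(d_ke(k,j))}\big)$. This is a fixed $C_0^\infty$ function of the variables $s^{-d_ke(k,j)}\xi_k$. It equals $1$ where $w_j\le s$ and vanishes where $w_j\ge2s$. With the convention $\chi_{j,1/2}=0$, the functions
\[
\Psi_u=\prod_j\big(\chi_{j,u_j}-\chi_{j,u_j/2}\big),\qquad u\in\D^N,
\]
sum to $1$, and $\Psi_u$ is supported in $\Omega_u$. For $u\in\Gamma$, \eqref{adm} gives $|\partial^\alpha\Psi_u|\lesssim u^{-d\alpha}$. So we may take $\widehat{f_u}=\Psi_u\widehat\KK$. The series converges in $\Sch'$ because the sets $\Omega_u$ have bounded overlap.
\end{proof}

\section{Fourier transforms of kernels and multipliers}\label{Duality}

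We now pass between the two classes. Only the basic hypothesis is used in this section.

\begin{proposition}\label{Fourier}
$\KK\in\PE$ if and only if $\widehat\KK\in\ME$. The constants on each side depend only on those on the other.
\end{proposition}

\subsection{Proof that multipliers give kernels}

Let $\widehat\KK\in\ME$, and write $\KK=\sum f_u$ as in Lemma \ref{Decomp}. By \eqref{adm}, $u_jN_j(x)\lesssim N_j(u\cdot x)$. Also $|x|\le|u\cdot x|$. Thus \eqref{size} gives, for every $M$,
\[
|\partial^\gamma f_u(x)|\lesssim(1+|x|)^{-M}\prod_ju_j^{d_j(1+\gamma_j)}\big(1+u_jN_j(x)\big)^{-M}.
\]
Sum over each $u_j\in\D$ separately, using $\sum_{s\in\D}s^a(1+st)^{-M}\lesssim t^{-a}$ for $0<a<M$. The series converges locally uniformly for $x\neq0$, and we obtain \eqref{kernel} for $B=\{1,\dots,N\}$.

For any other $B$, Fourier inversion for $\psi$ gives
\[
\widehat{\KK_{\psi,R}}(\xi')=(2\pi)^{|B|-N}\int\widehat\KK(\xi',R\cdot\eta)\,\widehat\psi(-\eta)\,d\eta.
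\]
This is uniformly bounded, which settles $B=\emptyset$. If $B\ne\emptyset$, then since $w_j(\xi',\xi'')\ge w_j(\xi',0)$, it belongs uniformly to the multiplier class of the submatrix $(e(j,k))_{j,k\in B}$. The preceding paragraph, applied to this submatrix, gives \eqref{kernel}.\qed

\subsection{Proof that kernels give multipliers}

Let $\KK\in\PE$. Then $\widehat\KK$ is smooth, so it suffices to estimate $\partial^\alpha\widehat\KK$ at a point $\xi$ with $\max_k|\xi_k|>1$. Put $w=w(\xi)$; all $w_j$ exceed $1$. For each $j$ choose an index $k=\kappa(j)$ giving equality in \eqref{dominant}. Since $|\xi_k|^{1/d_k}\le w_k\le w_j^{e(k,j)}$, we have
\begin{equation}\label{kappa}
|\xi_k|^{1/d_k}=w_k=w_j^{e(k,j)}\qquad\text{for }k=\kappa(j).
\end{equation}
We rescale, setting
\[
\HH(x)=w^{-d}\KK(w^{-1}\cdot x),\qquad \eta=w^{-1}\cdot\xi,\qquad \widetilde N_k(x)=w_kN_k(w^{-1}\cdot x).
\]
We must show that $|\partial^\alpha\widehat\HH(\eta)|\lesssim1$. As $w$ is constant on blocks, \eqref{kernel} with $R_k=w_k$ gives
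\begin{equation}\label{Hest}
|\partial^\gamma\HH_{\psi,1}(x')|\lesssim\prod_{k\in B}\widetilde N_k(x',0)^{-d_k(1+\gamma_k)}.
\end{equation}
The function $\widetilde N_k$ depends only on the block of $k$, and by \eqref{kappa},
\begin{equation}\label{lower}
\widetilde N_k(x)\ge|x_j|^{e(k,j)/d_j}\qquad\text{for }k=j\text{ and for }k=\kappa(j).
\end{equation}

Let $M$ be a large integer. Put $\beta_k=M$ for $k$ in the range of $\kappa$, and $\beta_k=0$ otherwise. All $|\eta_k|\le1$, and $|\eta^\beta|=1$ by \eqref{kappa}. Hence
\[
|\partial^\alpha\widehat\HH(\eta)|\le\sum_{A\subset\{1,\dots,N\}}\Big|\Big\langle\partial^\beta(x^\alpha\HH),\ e^{-i\langle\eta,x\rangle}\prod_{j\in A}\big(1-\chi(x_j)\big)\prod_{j\notin A}\chi(x_j)\Big\rangle\Big|.
\]
The pairings make sense because $\HH\in\mathcal E'+\Sch$. Fix $A$, and let $B$ be the union of the blocks that meet $A\cup\kappa(A)$. The test function factors as $a(x')b(x'')$, where $a$ is bounded and $b$ lies in a bounded subset of $C_0^\infty$. Put $\psi=(x'')^{\alpha''}(-\partial)^{\beta''}b$. If $A=\emptyset$, the pairing is the number $\HH_{\psi,1}$, which is $O(1)$. Otherwise $a$ vanishes near the origin, and the pairing is
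\begin{equation}\label{pairing}
\int a(x')\,\partial^{\beta'}\big[(x')^{\alpha'}\HH_{\psi,1}(x')\big]\,dx'.
\end{equation}

On the support of $a$ we have $|x_j|\ge1$ for $j\in A$, and the other coordinates of $x'$ are bounded. By \eqref{lower}, $\widetilde N_k(x',0)\ge1$ there for all $k\in B$. Moreover, if $j\in A$ maximizes $|x_j|$, then $\widetilde N_{\kappa(j)}(x',0)\gtrsim(1+|x'|)^c$ with a fixed $c>0$. In each term of the Leibniz expansion, at least $M-|\alpha|$ derivatives in $x_{\kappa(j)}$ fall on $\HH_{\psi,1}$. By \eqref{Hest}, the integrand is therefore $O\big((1+|x'|)^{|\alpha|-c(M-|\alpha|)}\big)$, and \eqref{pairing} is $O(1)$ when $M$ is large.\qed

\section{The composition theorem}\label{Composition}

\begin{theorem}\label{Main}
Let $\EEE$ satisfy the basic hypothesis and be doubly monotone. If $\KK,\LL\in\PE$, then $\KK*\LL\in\PE$. Thus the operators $T_\KK$ form an algebra, with $T_\LL T_\KK=T_{\KK*\LL}$.
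\end{theorem}

We first estimate the Fourier transform of the convolution of two dyadic pieces at one point. The theorem then follows by summing absolute values.

\subsection{Integration by parts}

Fix $u,v\in\Gamma$ and $\xi\in\R^N$, and put
\[
w=w(\xi),\qquad\mu_j=\min\{u_j,v_j,w_j\},\qquad\rho=\max_j\frac{\max\{u_j,v_j,w_j\}}{\mu_j}.
\]
The vector $\mu$ is admissible, and $\rho$ measures the disagreement between the three scales. We call $F(x,y)$ \emph{normalized} if it is a sum of boundedly many products $f(x)g(y)$, with $f$ normalized at scale $u$ and $g$ at scale $v$. All bounds are to be independent of $u$, $v$ and $\xi$. Set
\[
I(F)=\iint F(x,y)\,e^{-i\langle\xi,xy\rangle}\,dx\,dy.
\]
Let $F$ be normalized. Then $|I(F)|\lesssim1$ by \eqref{size}. If $q(x,y)$ is a fixed polynomial, homogeneous of degree $a$ and involving only coordinates of index at most $l$, then by Lemma \ref{Rules}(b),
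\begin{equation}\label{poly}
\mu_l^a\,qF\ \text{ is normalized.}
\end{equation}

\begin{lemma}\label{Three}
Let $F$ be normalized and $1\le k\le N$. Each of the three numbers
\[
\mu_k^{-d_k}I(\partial_{x_k}F),\qquad\mu_k^{-d_k}I(\partial_{y_k}F),\qquad\mu_k^{-d_k}\,i\xi_k\,I(F)
\]
has the form $I(F')$ with $F'$ normalized.
\end{lemma}

\begin{proof}
We use downward induction on $k$. Integrating by parts and using \eqref{law},
\[
\mu_k^{-d_k}I(\partial_{x_k}F)-\mu_k^{-d_k}\,i\xi_k\,I(F)=\sum_{l>k}\mu_l^{-d_l}\,i\xi_l\,I(F_l),
\qquad F_l=\Big(\frac{\mu_l}{\mu_k}\Big)^{d_k}\mu_l^{d_l-d_k}(\partial_{x_k}P_l)\,F.
\]
Each $F_l$ is normalized, by \eqref{decr} and \eqref{poly}. The sum is empty if $k=N$, and otherwise it has the required form by the induction hypothesis. The same holds with $y_k$ in place of $x_k$. So it is enough that \emph{one} of the three numbers has the required form. If $\mu_k=u_k$ the first one does, and if $\mu_k=v_k$ the second one does, by Lemma \ref{Rules}(a). If $\mu_k=w_k$ the third one does, because $|\xi_k|\le w_k^{d_k}$.
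\end{proof}

\begin{lemma}\label{Decay}
If $F$ is normalized, then $|I(F)|\lesssim\rho^{-M}$ for every $M$.
\end{lemma}

\begin{proof}
We may assume $\rho>2$. Write $\rho=t/\mu_j$, where $t$ is one of $u_j,v_j,w_j$; then $t>2$. According to which of the three it is, Lemma \ref{Rules}(c) or \eqref{dominant} expresses $I(F)$ as
\[
\sum_kt^{-d_ke(k,j)}I(\partial_{x_k}F_k),\qquad
\sum_kt^{-d_ke(k,j)}I(\partial_{y_k}F_k),\qquad\text{or}\qquad
\pm\,t^{-d_ke(k,j)}\xi_kI(F)\ \text{ for some $k$},
\]
with the $F_k$ normalized. Let $\epsilon=\min_{k,l}d_ke(k,l)>0$. Since $\mu$ is admissible,
\[
t^{-d_ke(k,j)}=(\rho\mu_j)^{-d_ke(k,j)}\lesssim\rho^{-\epsilon}\mu_k^{-d_k}.
\]
In all three cases, Lemma \ref{Three} now gives $I(F)=\rho^{-\epsilon}I(F')$ with $F'$ normalized. We apply this $\lceil M/\epsilon\rceil$ times and then use $|I(F')|\lesssim1$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

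By Proposition \ref{Fourier} and Lemma \ref{Decomp}, $\KK=\sum f_u$ and $\LL=\sum g_v$ with normalized pieces. By continuity of convolution in each factor,
\[
\KK*\LL=\sum_uf_u*\LL=\sum_u\sum_vf_u*g_v\qquad\text{in }\Sch'.
\]
By \eqref{law} and \eqref{poly}, the function $F(x,y)=\mu^{d\alpha}(xy)^\alpha f_u(x)g_v(y)$ is normalized. Since $\mu_j\ge w_j/\rho$, Lemma \ref{Decay} with $M$ large gives
\[
\big|\partial^\alpha\widehat{f_u*g_v}(\xi)\big|=\mu^{-d\alpha}\,|I(F)|\lesssim w(\xi)^{-d\alpha}\rho^{-1}.
\]
For given $\xi$ and integer $r\geq 0$, at most $(2r+1)^{2N}$ pairs $(u,v)$ have $\rho\le2^r$. Therefore
\[
\sum_{u,v}\big|\partial^\alpha\widehat{f_u*g_v}(\xi)\big|\lesssim w(\xi)^{-d\alpha}.
\]
These series converge locally uniformly, because $\rho\gtrsim\max_j(u_j+v_j)$ for $\xi$ in a compact set. For $\alpha=0$ the partial sums are uniformly bounded, so the pointwise sum $\sum_{u,v}\widehat{f_u*g_v}$ is also the sum in $\Sch'$. Hence $\widehat{\KK*\LL}\in\ME$, and $\KK*\LL\in\PE$ by Proposition \ref{Fourier}.\qed

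\section{$L^p$-boundedness of convolution operators}\label{Lp}

\begin{theorem}\label{Bounded}
Let $\EEE$ satisfy the basic hypothesis and be doubly monotone. If $\KK\in\PE$, then $T_\KK$ extends to a bounded operator on $L^p(G)$ for $1<p<\infty$.
\end{theorem}

We shall factor one-dimensional Littlewood--Paley operators out of both sides of each dyadic piece, and control what is left by a maximal function.

\subsection{Operators along one-parameter subgroups}

Let $X_k$ and $Y_k$ be the left- and right-invariant vector fields equal to $\partial_k$ at the origin, and let $\sigma_k(t)=\exp(tX_k)$. For $s\in\D$ define
\[
M_k\varphi(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|\varphi(x\sigma_k(t))|\,dt,\qquad
Q_{k,s}\varphi(x)=\frac12\int_\R\operatorname{sgn}(t)\,e^{-|t|}\,\varphi\big(x\sigma_k(s^{-d_k}t)\big)\,dt.
\]
The operator $Q_{k,s}$ preserves $\Sch$. On each coset $x\sigma_k(\R)$ it has Fourier multiplier $m_0(s^{-d_k}\tau)$, where $m_0(\tau)=i\tau/(1+\tau^2)$. So $Q_{k,s}^*=-Q_{k,s}$, and
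\begin{equation}\label{resolvent}
Z=Q_{k,s}(1-Z^2)=(1-Z^2)Q_{k,s}\qquad\text{for }Z=s^{-d_k}X_k.
\end{equation}
For $1<p<\infty$ and any sequence of functions $\varphi_\nu$,
\begin{equation}\label{classical}
\Big\|\Big(\sum_\nu|M_k\varphi_\nu|^2\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_{\nu}\sum_{s\in\D}|Q_{k,s}\varphi_\nu|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_\nu|\varphi_\nu|^2\Big)^{1/2}\Big\|_p.
\end{equation}
On $\R$, the first bound is the Fefferman--Stein inequality \cite{FS}. The second is the vector-valued Littlewood--Paley inequality. It follows from Khintchine's inequality, since the sums $\sum_s\pm m_0(s^{-d_k}\tau)$ are uniformly Mikhlin multipliers; see \cite[Chapter IV]{Stein}. Integration over the cosets of $\sigma_k(\R)$ gives \eqref{classical} on $G$.

\begin{lemma}\label{Maximal}
If $f$ is normalized at scale $u$, then $|T_f\varphi|\lesssim M_N\cdots M_1\varphi$.
\end{lemma}

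\begin{proof}
The smooth map $\Theta(t)=\sigma_1(t_1)\cdots\sigma_N(t_N)$ commutes with the dilations, and its differential at $0$ is the identity. Hence $\Theta(t)_l-t_l$ is a polynomial in $t_1,\dots,t_{l-1}$, homogeneous of degree $d_l$. So $\Theta$ preserves measure and has an inverse of the same form. By \eqref{decr} it follows that $u_l^{d_l}|t_l|\lesssim(1+|u\cdot\Theta(t)|)^{d_l}$. Now \eqref{size} gives
\[
|T_f\varphi(x)|\lesssim\int\big|\varphi\big(x\sigma_N(-t_N)\cdots\sigma_1(-t_1)\big)\big|\prod_l\frac{u_l^{d_l}}{(1+u_l^{d_l}|t_l|)^2}\,dt.
\]
It remains to integrate in $t_1,\dots,t_N$, in that order.
\end{proof}

\subsection{Factorization of a dyadic piece}

For $u\in\Gamma$ put $\theta_{lj}(u)=u_l\,u_j^{-e(l,j)}$. By \eqref{adm}, $\theta_{lj}(u)\le c_0$.

\begin{lemma}\label{Factor}
If $f$ is normalized at scale $u$ and $u_j>2$, there are $g_l,h_l$ normalized at scale $u$ such that
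\[
T_f=\sum_l\theta_{lj}(u)\,Q_{l,u_l}T_{g_l}=\sum_l\theta_{lj}(u)\,T_{h_l}Q_{l,u_l}.
\]
\end{lemma}

\begin{proof}
By \eqref{law}, $X_k=\partial_k+\sum_{l>k}q_{kl}\partial_l$, where $q_{kl}$ is a polynomial in $x_1,\dots,x_{l-1}$, homogeneous of degree $d_l-d_k$. By Lemma \ref{Rules} and \eqref{decr}, $u_k^{-d_k}X_k$ preserves normalized functions. We claim that for every normalized $g$,
\begin{equation}\label{fields}
\partial_kg=\sum_{l\ge k}u_l^{d_k-d_l}X_l\,g_{kl}\qquad\text{with }g_{kl}\text{ normalized.}
\end{equation}
Indeed, $\partial_kg=X_kg-\sum_{r>k}\partial_r(q_{kr}g)$, and $u_r^{d_r-d_k}q_{kr}g$ is normalized. The claim follows by downward induction on $k$, because $u_r^{d_k-d_r}u_l^{d_r-d_l}\lesssim u_l^{d_k-d_l}$ for $k<r\le l$.

We insert \eqref{fields} into Lemma \ref{Rules}(c). For $k\le l$, \eqref{mono} gives $u_j^{-d_ke(k,j)}u_l^{d_k}\le\theta_{lj}(u)^{d_k}\lesssim\theta_{lj}(u)$. Hence
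\[
f=\sum_l\theta_{lj}(u)\,u_l^{-d_l}X_lf_l\qquad\text{with }f_l\text{ normalized.}
\]
Since $T_{X_lg}=X_lT_g$, the first formula follows from \eqref{resolvent}, with $g_l=f_l-u_l^{-2d_l}X_l^2f_l$. The fields $Y_k$ have the same triangular form as the $X_k$, and $T_{Y_lg}=T_gX_l$. The same argument with $Y_k$ therefore gives the second formula.
\end{proof}

\subsection{Proof of Theorem \ref{Bounded}}

Write $\KK=\sum f_u$, using Proposition \ref{Fourier} and Lemma \ref{Decomp}. By \eqref{adm}, only finitely many $u\in\Gamma$ have some $u_j\le2$. Those terms are in $L^1$, and we discard them. For a map $\kappa$ of $\{1,\dots,N\}$ into itself, put
\[
S_{\kappa,u}=\Big(\prod_j\theta_{\kappa(j)j}(u)\Big)\,Q_{\kappa(N),u_{\kappa(N)}}\cdots Q_{\kappa(1),u_{\kappa(1)}}.
\]
We apply the first formula of Lemma \ref{Factor} for $j=1,\dots,N$ in turn, and then do the same with the second. This gives
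\begin{equation}\label{sandwich}
T_{f_u}=\sum_{\kappa,\lambda}S_{\kappa,u}^*\,T_{h_{u,\kappa,\lambda}}\,S_{\lambda,u},
\end{equation}
where $\kappa,\lambda$ run over all such maps and the $h_{u,\kappa,\lambda}$ are normalized at scale $u$.

Fix $\kappa$, and group the $u$ according to the value of $s=(u_{\kappa(1)},\dots,u_{\kappa(N)})\in\D^N$. Within one group, $\theta_{\kappa(j)j}(u)=s_ju_j^{-e(\kappa(j),j)}$ depends only on $u_j\in\D$, decreases geometrically, and is at most $c_0$. The sum of $\prod_j\theta_{\kappa(j)j}(u)^2$ over the group is therefore $O(1)$. By $N$ applications of \eqref{classical},
\[
\Big\|\Big(\sum_u|S_{\kappa,u}\varphi|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_{s\in\D^N}|Q_{\kappa(N),s_N}\cdots Q_{\kappa(1),s_1}\varphi|^2\Big)^{1/2}\Big\|_p\le C_p\|\varphi\|_p.
\]
Finally let $\varphi,\phi\in\Sch$. By \eqref{sandwich}, Lemma \ref{Maximal}, and the Cauchy--Schwarz and H\"older inequalities,
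\[
\sum_u|\langle T_{f_u}\varphi,\phi\rangle|\lesssim\sum_{\kappa,\lambda}\Big\|\Big(\sum_u|M_N\cdots M_1S_{\lambda,u}\varphi|^2\Big)^{1/2}\Big\|_p\,\Big\|\Big(\sum_u|S_{\kappa,u}\phi|^2\Big)^{1/2}\Big\|_{p'}.
\]
By \eqref{classical} and the square function estimate just proved, the right side is at most $C_p\|\varphi\|_p\|\phi\|_{p'}$. Since the dyadic series converges in $\Sch'$, the theorem follows.\qed

\begin{thebibliography}{99}

\bibitem{Ch} M. Christ, \emph{The strong maximal function on a nilpotent group}, Trans. Amer. Math. Soc. \textbf{331} (1992), 1--13.

\bibitem{CG} S. Cor\'e and D. Geller, \emph{H\"ormander type pseudodifferential calculus on homogeneous groups}, arXiv:0802.3452.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{G07} P. G{\l}owacki, \emph{The Melin calculus for general homogeneous groups}, Ark. Mat. \textbf{45} (2007), 31--48.

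\bibitem{G10} P. G{\l}owacki, \emph{Composition and $L^2$-boundedness of flag kernels}, Colloq. Math. \textbf{118} (2010), 581--585, with a correction in the same journal; arXiv:1009.3343.

\bibitem{G13} P. G{\l}owacki, \emph{$L^p$-boundedness of flag kernels on homogeneous groups via symbolic calculus}, J. Lie Theory \textbf{23} (2013), 953--977.

\bibitem{HNR} A. Hejna, A. Nagel and F. Ricci, \emph{Littlewood--Paley square functions and the local Hardy space for multi-norm structures on $\R^d$}, arXiv:2507.09399.

\bibitem{Me} A. Melin, \emph{Parametrix constructions for right invariant differential operators on nilpotent groups}, Ann. Global Anal. Geom. \textbf{1} (1983), 79--130.

\bibitem{Mo} O. Mohsen, \emph{Microlocal maximal hypoellipticity from the geometric viewpoint: I}, arXiv:2601.22122.

\bibitem{Flag} A. Nagel, F. Ricci, E. M. Stein and S. Wainger, \emph{Singular integrals with flag kernels on homogeneous groups, I}, Rev. Mat. Iberoam. \textbf{28} (2012), 631--722.

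\bibitem{NRSW} A. Nagel, F. Ricci, E. M. Stein and S. Wainger, \emph{Algebras of singular integral operators with kernels controlled by multiple norms}, Mem. Amer. Math. Soc. \textbf{256} (2018), no. 1230; arXiv:1511.05702.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{St} B. Street, \emph{Multi-parameter Singular Integrals}, Annals of Mathematics Studies 189, Princeton University Press, 2014.

\end{thebibliography}

\end{document}
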